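# The algebraic Mackey classification by clearing denominators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let an affine algebraic group act on an affine variety in characteristic zero. Gaudillot-Estrada showed that the irreducible covariant representations are classified by the closed orbits and the irreducible representations of their stabilizers. We give a short direct proof from Cramer's rule and the Nullstellensatz. It uses no imprimitivity theorem, observability criterion, quotient variety, flatness or sheaves.

## 1. Introduction

### The theorem

Let $k$ be an algebraically closed field of characteristic zero. Let $G$ be an affine algebraic group acting on an affine variety $X$, and put $A=k[X]$. We do not assume that $G$ is connected or reductive, or that $X$ is irreducible. A *representation* of an algebraic group always means a sum of finite-dimensional rational representations.

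A *covariant representation* of $(G,X)$ is an $A$-module $M$ with a representation of $G$ such that $g(am)=(ga)(gm)$, where $(ga)(y)=a(g^{-1}y)$. Its *subrepresentations* are its $G$-stable $A$-submodules.

For $x\in X$ and a representation $W$ of the stabilizer $G^x$, regard the elements of $k[G]\otimes W$ as maps $G\to W$, and put
$$I_x(W)=\{f\in k[G]\otimes W:\ f(gh)=h^{-1}f(g)\ \text{ for all } g\in G,\ h\in G^x\}.$$
This is a covariant representation under
$$(\gamma f)(g)=f(\gamma^{-1}g),\qquad (af)(g)=a(gx)f(g).$$

An *induction datum* is a pair $(x,V)$ with $Gx$ closed and $V$ an irreducible representation of $G^x$. Two data $(x,V)$ and $(x',V')$ are *equivalent* if there are $\gamma\in G$ and a linear isomorphism $T:V\to V'$ with $x'=\gamma x$ and $T(hv)=(\gamma h\gamma^{-1})T(v)$ for all $h\in G^x$ and $v\in V$.

**Theorem** ([GE, Theorem 5]).

1. *For every induction datum $(x,V)$, the covariant representation $I_x(V)$ is irreducible.*
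2. *Every irreducible covariant representation is isomorphic to one of this form.*
3. *For induction data $(x,V)$ and $(x',V')$, we have $I_x(V)\cong I_{x'}(V')$ if and only if the data are equivalent.*

### Earlier proofs

The proofs known to me first reduce to a single closed orbit. They then apply the *imprimitivity theorem*: if $X=Gx$, then $I_x$ is an equivalence of categories. There are three routes to that equivalence.

- Parshall and Scott [PS] prove it using results of Cline, Parshall and Scott [CPS] on induction and affine quotients.
- Gaudillot-Estrada [GE] gives a more elementary proof with locally free sheaves and direct limits. It quotes the theorem that $G\to Gx$ is a geometric quotient. To produce elements of $I_x(W)$, it also quotes the observability criterion of Białynicki-Birula, Hochschild and Mostow [BHM, Theorem 1].
- One can use faithfully flat descent, or its Hopf-algebraic form due to Takeuchi [T, Theorem 1]. See [AG, §3] for a concise argument of this kind. This route needs two further inputs: $k[G]$ is faithfully flat over $k[Gx]$, and the scheme-theoretic stabilizer is reduced. They usually come from generic flatness and Cartier's theorem.

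### What is new

The contribution is the proof, which needs none of these results and does not pass through an equivalence of categories. The theorem has two real difficulties: to show that $I_x(V)$ is nonzero, and that it has no nonzero proper subrepresentation. We settle both by the same step, solving a linear system and clearing denominators (Lemma 2). In particular, the existence of equivariant maps, for which [GE] needs [BHM], comes from the explicit formula (3) below.

Apart from linear algebra, we use only the following facts.

- Hilbert's Nullstellensatz. In particular, given two disjoint closed subsets of $X$, some element of $A$ is $1$ on the first and $0$ on the second.
- Nakayama's lemma: if $M$ is a finitely generated $A$-module and $\mathfrak mM=M$ for an ideal $\mathfrak m$, then some element of $1+\mathfrak m$ annihilates $M$.
- Three first facts on algebraic groups [B, I.1.2, I.1.8, I.1.9]. The identity component $G^\circ$ is an irreducible closed normal subgroup of finite index. Every nonempty $G$-variety contains a closed orbit. Left translation makes $k[G]$ a representation of $G$.

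Sections 2–4 contain the whole proof. Section 5, which is not needed for the theorem, shows that the imprimitivity theorem follows from it as well.

Several ingredients have precedents. Lemma 1 is classical. Lemma 2 is a birational version of the local-frame argument of [GE, Lemma 8], and Nakayama's lemma locates the closed orbit as in [GE, Lemma 4]. The idea behind Proposition 3(a), that triviality over a field passes to subquotients, is familiar from Galois descent and from Fontaine's admissible representations [F]. Skryabin has used quotient rings to study Hopf modules; see the introduction of [S].

## 2. Clearing denominators

**Lemma 1.** *Let $\pi:\Omega\to X$ be a morphism of affine varieties, with $\Omega$ irreducible. If $c\in k[\Omega]$ is constant on the fibres of $\pi$, then $c$ lies in the fraction field $K$ of $\pi^*A$.*

*Proof.* Put $L=k(\Omega)$. The function $1\otimes c-c\otimes 1$ on $\Omega\times\Omega$ vanishes at the common zeros of the functions $1\otimes\pi^*a-\pi^*a\otimes1$, $a\in A$. By the Nullstellensatz, $(1\otimes c-c\otimes1)^n=0$ in $L\otimes_KL$ for some $n$.

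Let $P$ generate the kernel of $K[t]\to L$, $t\mapsto c$. Extending scalars from $K$ to $L$ shows that $P$ also generates the kernel of $L[t]\to L\otimes_KL$, $t\mapsto1\otimes c$. Hence $P$ divides $(t-c)^n$, and after scaling $P=(t-c)^d$ with $d\ge1$. Its coefficient $-dc$ lies in $K$, so $c\in K$. ∎

This division by $d$ is our only use of characteristic zero.

For the rest of this section and the next, fix $x\in X$ with $Gx$ closed. Write $H=G^x$ and $I=I_x$, and let $W$ be a finite-dimensional representation of $H$. Our denominators are the elements of
$$S=\{s\in A:\ s\text{ does not vanish identically on }G^\circ x\}.$$
Since $G^\circ$ is irreducible, $S$ is closed under multiplication.

**Lemma 2.** *Let $f_1,\dots,f_r\in I(W)$ be such that $f_1(1),\dots,f_r(1)$ is a basis of $W$. For every $f\in I(W)$ there are $s\in S$ and $a_1,\dots,a_r\in A$ with $sf=\sum_i a_if_i$.*

*Proof.* Let $\Omega=\{g\in G^\circ:\det(f_1(g),\dots,f_r(g))\neq0\}$, a dense affine open subset of $G^\circ$. By Cramer's rule there are $c_i\in k[\Omega]$ with
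$$f(g)=\sum_i c_i(g)f_i(g)\qquad(g\in\Omega).$$
If $h\in H$ and $g,gh\in\Omega$, then applying $h^{-1}$ to this equation gives $c_i(gh)=c_i(g)$. So Lemma 1 applies to each $c_i$, with $\pi(g)=gx$. Taking a common denominator, we find $s\in S$ and $a_i\in A$ such that $sf=\sum a_if_i$ on $\Omega$. This identity extends to $G^\circ$ by density, and to $G^\circ H$ by equivariance. If $G$ is connected, we are done.

In general, $G$ permutes transitively the finitely many $G^\circ$-orbits in $Gx$. One of them is closed, so all are. Multiply $s$ and the $a_i$ by an element of $A$ that is $1$ on $G^\circ x$ and $0$ on the rest of $Gx$. Both sides then vanish outside $G^\circ H$, and the identity holds on $G$. ∎

## 3. The subrepresentations of an induced representation

For a $G$-stable subspace $N\subset I(W)$, put $N(1)=\{f(1):f\in N\}$. We have $h\cdot f(1)=(hf)(1)$ for $h\in H$, and $f(g)=(g^{-1}f)(1)$ for $g\in G$. Therefore
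$$N(1)\text{ is }H\text{-stable, and }N\subset I(N(1)).\tag{1}$$
We also note that
$$\text{a $G$-stable ideal $J\subset A$ that contains the ideal of $Gx$ and meets $S$ equals $A$.}\tag{2}$$
Indeed, since $Gx$ is closed, the zero set of $J$ is a $G$-stable proper subset of $Gx$, so it is empty.

**Proposition 3.**

(a) *$I(W)(1)=W$.*

(b) *Every subrepresentation $N\subset I(W)$ equals $I(N(1))$.*

*Proof.* (a) Put $W'=I(W)(1)$, and suppose that $v\in W\setminus W'$. Since $H$ is closed in $G$, the regular map $h\mapsto h^{-1}v$ extends to some $\psi_0\in k[G]\otimes W$. Let $E$ be the span of the left $G$-translates of $\psi_0$, a finite-dimensional representation of $G$. Let $E'\subset E$ be the span of its left $H$-translates.

The map $q:E'\to W$, $q(\psi)=\psi(1)$, satisfies $q(h\psi_0)=hv$, so it is $H$-linear. Put $E''=q^{-1}(W')$. Then $\psi_0\in E'\setminus E''$.

Choose $\psi_1,\dots,\psi_r\in E$ lifting a basis of $E/E'$. For $0\le i\le r$, define $f_i\in I(E)$ by $f_i(g)=g^{-1}\psi_i$. Apply Lemma 2 to the images of the $f_i$ in $I(E/E')$. It gives $s\in S$ and $a_i\in A$ such that
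$$F=sf_0-\sum_{i=1}^r a_if_i\tag{3}$$
takes its values in $E'$. Then $q\circ F$ belongs to $I(W)$, so by (1) it takes its values in $W'$. Thus $F$ takes its values in $E''$.

But $f_0(g),\dots,f_r(g)$ are linearly independent modulo $E''$ for $g=1$, and hence for all $g$ in a dense open subset of $G^\circ$. By (3), $s(gx)=0$ for all such $g$. This contradicts $s\in S$.

(b) Put $U=N(1)$, so that $N\subset I(U)$ by (1). Choose elements of $N$ whose values at $1$ form a basis of $U$. By Lemma 2, every $f\in I(U)$ satisfies $sf\in N$ for some $s\in S$.

Let $E\subset I(U)$ be a finite-dimensional $G$-stable subspace. The ideal $J=\{a\in A:aE\subset N\}$ is $G$-stable and contains the ideal of $Gx$. It also meets $S$: take the product of the denominators for a basis of $E$. By (2), $1\in J$, so $E\subset N$. Since $I(U)$ is the sum of such subspaces, $N=I(U)$. ∎

## 4. Proof of the theorem

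**Part 1.** An irreducible representation $V$ of $G^x$ is finite-dimensional. By Proposition 3(a), $I_x(V)\ne0$. By Proposition 3(b), its only subrepresentations are $I_x(0)=0$ and $I_x(V)$.

**Part 2.** Let $M$ be irreducible. Then $M=AE$ for any nonzero finite-dimensional $G$-stable subspace $E$, so $M$ is finitely generated over $A$. Its annihilator is a proper $G$-stable ideal, whose zero set therefore contains a closed orbit $Gx$.

Let $\mathfrak m_x$ be the ideal of $x$. No element of $1+\mathfrak m_x$ annihilates $M$, so $M/\mathfrak m_xM\neq0$ by Nakayama's lemma. This finite-dimensional representation of $G^x$ has an irreducible quotient $V$. The quotient map $q:M\to V$ is $G^x$-linear and satisfies $q(am)=a(x)q(m)$. Hence
$$\eta(m)(g)=q(g^{-1}m)\tag{4}$$
defines a homomorphism of covariant representations $\eta:M\to I_x(V)$. It is nonzero because $\eta(m)(1)=q(m)$. Both sides are irreducible, so $\eta$ is an isomorphism.

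**Part 3.** If $(\gamma,T)$ is an equivalence from $(x,V)$ to $(x',V')$, then sending $f$ to the map $g\mapsto T(f(g\gamma))$ is an isomorphism $I_x(V)\to I_{x'}(V')$.

Conversely, suppose that $I_x(V)\cong I_{x'}(V')$. If $Gx\ne Gx'$, some $a\in A$ is $1$ on $Gx$ and $0$ on $Gx'$. It acts as the identity on one of these nonzero modules and as zero on the other, which is impossible. So $Gx=Gx'$, and by the previous paragraph we may assume that $x=x'$.

The graph of the isomorphism is a nonzero subrepresentation of $I_x(V)\oplus I_x(V')=I_x(V\oplus V')$ that contains neither summand. By Proposition 3(b), it equals $I_x(U)$ for a nonzero $G^x$-stable subspace $U\subset V\oplus V'$, and $U$ contains neither $V$ nor $V'$. As $V$ and $V'$ are irreducible, $U$ meets both trivially, and so projects isomorphically onto both. Thus $V\cong V'$. ∎

## 5. Supplement: the imprimitivity theorem

Proposition 3 also gives the equivalence of categories on which the earlier proofs were based ([PS]; [GE, Theorem 6]).

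**Corollary.** *Suppose that $X=Gx$, and write $I=I_x$. For every covariant representation $M$ and every representation $W$ of $G^x$, the natural maps*
$$\eta_M:M\to I(M/\mathfrak m_xM),\qquad \varepsilon_W:I(W)/\mathfrak m_xI(W)\to W$$
*are isomorphisms. Here $\eta_M$ is given by (4) with $q:M\to M/\mathfrak m_xM$, and $\varepsilon_W$ is evaluation at $1$.*

*Proof.* First, Proposition 3 holds for $W$ of any dimension. For (a), each vector lies in a finite-dimensional subrepresentation. For (b), the values of any $f\in I(N(1))$ lie in $E(1)$ for some finite-dimensional $G$-stable $E\subset N$, and the finite-dimensional case gives $f\in I(E(1))=AE\subset N$. Hence $\varepsilon_W$ is surjective by (a), and $\eta_M$ is surjective by (b).

We have $I(\varepsilon_W)\circ\eta_{I(W)}=\mathrm{id}$. Since $\eta_{I(W)}$ is surjective, $I(\varepsilon_W)$ is injective. So $I(\ker\varepsilon_W)=0$, and $\ker\varepsilon_W=0$ by (a).

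Finally, let $E\subset\ker\eta_M$ be finite-dimensional and $G$-stable. Then $E\subset\mathfrak m_xM$, so $E\subset\mathfrak m_xM'$ for some subrepresentation $M'$ that is finitely generated over $A$. Translating gives $E\subset\mathfrak m_yM'$ for every $y\in X$.

The ring $S^{-1}A$ is the function field of the component $Y=G^\circ x$ of $X$. Any linear form $\lambda$ on the $k(Y)$-vector space $S^{-1}M'$ can be rescaled by a nonzero scalar so that $\lambda(M')\subset k[Y]$. The elements of $\lambda(E)$ then vanish at every point of $Y$, so $\lambda(E)=0$. Thus $E$ maps to zero in $S^{-1}M'$, and its annihilator meets $S$. By (2), $E=0$. Hence $\eta_M$ is injective. ∎
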